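\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue,
 urlcolor=darkblue}
\newcommand{\defn}[1]{\emph{\textcolor{darkblue}{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title[Kronecker coefficients and products of cycles]
{Kronecker coefficients of large degree\\ and products of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

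\begin{document}
\begin{abstract}
We give a short elementary proof of Slonim's theorem that
$g(\lambda,\mu,\nu)\sim f^\lambda f^\mu f^\nu/n!$, uniformly over
partitions of $n$ of dimension at least $\sqrt{n!}\,e^{-A\sqrt n}$.
The proof rests on one count of sequences of cycles whose product is the
identity. It uses no Young diagrams, symmetric functions or explicit
character formulas. The same argument allows $A\sqrt n$ to be replaced by
any $o(n^{2/3})$, and gives an error term of optimal order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Foreword}
Kronecker coefficients are the multiplicities in tensor products of
irreducible representations of the symmetric group. When the
representations are large, one expects each constituent to occur roughly
in proportion to its dimension, as it does in the regular representation.
Pak, Panova and Yeliussizov conjectured that three nearly maximal
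dimensions force a large coefficient \cite[Conjecture~3.10]{PPY19}.
Sellke showed that the tensor product of a bounded number of
Plancherel-random irreducibles contains all irreducibles with high
probability \cite{Sel20}. Slonim recently proved the conjecture in a strong
form, with an asymptotic formula \cite{Slo26}. The purpose of this note is
to give a simpler proof of that formula.

The problem is to bound a sum of cubes of normalized characters. For this
one wants a decay faster than $n^{-1/3}$ per moved point. The general
bounds for balanced diagrams \cite{FS11,Tey26} give only $n^{-1/4}$ per
moved point on involutions. That rate suits sums of fourth powers, which
were estimated by Moore, Russell and \'Sniady \cite{MRS10}. Slonim obtains
the missing decay by estimating content sums through Cauchy identities and
Jucys--Murphy elements, refining the F\'eray--\'Sniady analysis of the
Stanley--F\'eray formula, and treating products of $3$-cycles separately.
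We know of no other earlier proof. Here all of these steps are replaced by
one counting lemma, which treats every cycle type in the same way.

\subsection{Kronecker coefficients of large degree}
Write $V^\lambda$ for the complex irreducible representation of $S_n$
labeled by $\lambda\vdash n$, and $f^\lambda$ for its dimension. The
\defn{Kronecker coefficient} $g(\lambda,\mu,\nu)$ counts the copies of
$V^\nu$ in $V^\lambda\otimes V^\mu$. As in \cite{Slo26}, put
\[
 R_n(\lambda,\mu,\nu):=\frac{n!\,g(\lambda,\mu,\nu)}{f^\lambda f^\mu f^\nu},
 \qquad
 \HH_A(n):=\{\lambda\vdash n: f^\lambda\ge\sqrt{n!}\,e^{-A\sqrt n}\}.
\]

\begin{thm}[{Slonim \cite[Theorem~1.1]{Slo26}}]\label{thm:uniform}
Fix $A>0$. Then
\begin{equation}\label{eq:uniform}
 \lim_{n\to\infty}\ \max_{\lambda,\mu,\nu\in\HH_A(n)}
       |R_n(\lambda,\mu,\nu)-1|=0,
\end{equation}
where a maximum over the empty set is zero. Hence, once $n$ is large
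enough, $g(\lambda,\mu,\nu)>0$ for all $\lambda,\mu,\nu\in\HH_A(n)$.
\end{thm}

With no extra work, our proof gives the following stronger statement.

\begin{thm}[Quantitative form]\label{thm:quantitative}
There are absolute constants $a,b>0$ with the following property. If
$4\le D\le an^{2/3}$, and $\lambda,\mu,\nu\vdash n$ all have dimension at
least $\sqrt{n!}\,e^{-D}$, then
\begin{equation}\label{eq:quantitative}
 |R_n(\lambda,\mu,\nu)-1|\le b\,\frac{D^{3/2}}n.
\end{equation}
\end{thm}

Thus the maximum in \eqref{eq:uniform} is $O_A(n^{-1/4})$, and the
asymptotic formula persists for all $D=o(n^{2/3})$. Both theorems are proved
in Section~\ref{sec:kronecker}. The results of \cite{Slo26} on staircases,
squares and Littlewood--Richardson coefficients are separate from
Theorem~\ref{thm:uniform}, and we do not treat them.

\subsection{The size of the error}
As a complement, we show that the argument loses only a constant factor.

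\begin{prop}[Sharpness]\label{prop:sharp}
There are absolute constants $a',b'>0$ such that, whenever
$3\sqrt n\le D\le a'n^{2/3}$, some $\lambda\vdash n$ satisfies
\[
 f^\lambda\ge\sqrt{n!}\,e^{-D}
 \qquad\text{and}\qquad
 |R_n(\lambda,\lambda,\lambda)-1|\ge b'\,\frac{D^{3/2}}n.
\]
\end{prop}

So the rate $n^{-1/4}$ is exact for $A\ge3$, and the range $o(n^{2/3})$
cannot be enlarged.

\subsection{Proof idea}
We keep two easy steps of \cite{Slo26}: the reduction to a cubic character
sum, and the use of orthogonality for permutations that move many points.
The new part concerns a permutation that moves $s\le D$ points.

The $k$th Plancherel moment of its normalized character is the probability
that $k$ random conjugates multiply to the identity. Write these conjugates
in cycle notation, one after another, to get a word of length $N=ks$. If the
product is the identity, then each letter in the word occurs at least twice.
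Moreover, its last occurrence is determined by the earlier cycles and the
next letter of its own cycle. It follows that the probability is at most
$(3eN^{1/4}/\sqrt n)^N$. Our partition has Plancherel weight at least
$e^{-2D}$. If $N$ is comparable to $D$, passing from the moment to this one
partition therefore costs only a constant per letter. For $D=A\sqrt n$ we
obtain a decay of order $n^{-3/8}$ per moved point. Since $3/8>1/3$, the
cubic sum is bounded by a geometric series.

The moment identity is classical. Hora used it, for moments of fixed order,
to reprove and extend Kerov's central limit theorem \cite{Hor98}. Moments of
growing order appear in Okounkov's work on the Plancherel measure
\cite{Oko00}. Our encoding of words is in the spirit of the encoding of
closed walks by F\"uredi and Koml\'os \cite{FK81}. For the character at one
transposition, a Plancherel deviation bound is given in \cite{CLW22}. The
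passage from a Plancherel average to a single partition of large weight is
also used, for content sums, in \cite[Lemma~4.1]{Slo26}.

\subsection{Structure of the paper}
Sections~\ref{sec:notation} and~\ref{sec:background} contain notation and
standard facts. Theorems~\ref{thm:uniform} and~\ref{thm:quantitative} are
proved in Section~\ref{sec:kronecker}. Proposition~\ref{prop:sharp}, which
is not needed for them, is proved in Section~\ref{sec:sharp}.

\section*{Declaration of AI use}
The argument and the text of this note were produced by Claude, an AI model.
They have not been refereed.

\section{Basic definitions and notation}\label{sec:notation}

Permutations of $[n]:=\{1,\ldots,n\}$ are composed from right to left, and
$\id$ is the identity. For $\pi\in S_n$, let $C_\pi$ be its conjugacy class
and $s(\pi)$ the number of points it moves. Let $\chi^\lambda$ denote the
character of $V^\lambda$. It is real, because every permutation is conjugate
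to its inverse. The \defn{normalized character} and the
\defn{Plancherel measure} are
\[
 r_\lambda(\pi):=\frac{\chi^\lambda(\pi)}{f^\lambda},
 \qquad
 \Pl(\lambda):=\frac{(f^\lambda)^2}{n!}.
\]
The hypothesis $f^\lambda\ge\sqrt{n!}\,e^{-D}$ thus reads
$\Pl(\lambda)\ge e^{-2D}$. For $1\le s\le n$, the product of the $s$ largest
factors of $n!$ satisfies
\begin{equation}\label{eq:falling}
 (n)_s:=n(n-1)\cdots(n-s+1)\ge(n!)^{s/n}\ge(n/e)^s.
\end{equation}

\section{Background results}\label{sec:background}

We use only the character theory of a general finite group, as in
\cite[Chapter~1]{Sag01}, together with cycle notation.

\subsection{Orthogonality and moments}
Orthonormality of the irreducible characters gives
\begin{equation}\label{eq:orthogonality}
 R_n(\lambda,\mu,\nu)=1+\sum_{\pi\ne\id}r_\lambda(\pi)r_\mu(\pi)r_\nu(\pi),
 \qquad
 \sum_{\pi\in S_n}r_\lambda(\pi)^2=\frac1{\Pl(\lambda)}.
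\end{equation}
If $\pi_1,\ldots,\pi_k$ are independent uniform elements of $C_\pi$, then
Frobenius's formula states that
\begin{equation}\label{eq:frobenius}
 \sum_{\lambda\vdash n}\Pl(\lambda)\,r_\lambda(\pi)^k
     =\PP(\pi_1\cdots\pi_k=\id).
\end{equation}
Indeed, by Schur's lemma the central element
$Z:=|C_\pi|^{-1}\sum_{\sigma\in C_\pi}\sigma$ acts on $V^\lambda$ as the
scalar $r_\lambda(\pi)$. The trace of $Z^k$ on the regular representation is
therefore $\sum_\lambda(f^\lambda)^2r_\lambda(\pi)^k$. It is also $n!$ times
the coefficient of $\id$ in $Z^k$.

\subsection{Cycle notation}\label{subsec:words}
Let $\pi\ne\id$ have nontrivial cycles of lengths $\ell_1,\ldots,\ell_q$,
with sum $s=s(\pi)$. Take one of the $(n)_s$ words of $s$ distinct letters
from $[n]$, cut it into consecutive blocks of these lengths, and read each
block as a cycle. This gives an element of $C_\pi$. By symmetry, all
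elements of $C_\pi$ arise from equally many words, so a uniform word gives a
uniform element.

A word is determined by its permutation and the initial letters of its
$q\le s/2$ blocks. Hence $|C_\pi|\ge(n)_s\,n^{-s/2}\ge(\sqrt n/e)^s$, as in
\cite[Lemma~3.2]{Slo26}. For $k=2$, the right side of \eqref{eq:frobenius}
is $1/|C_\pi|$. Keeping one term on the left, we get
\begin{equation}\label{eq:second-moment}
 |r_\lambda(\pi)|\le\Pl(\lambda)^{-1/2}\,(e^2/n)^{s(\pi)/4}.
\end{equation}

\section{Uniform Kronecker asymptotics}\label{sec:kronecker}

We count sequences of cycles with trivial product, turn the count into a
character bound, and sum the cubes of that bound.

\subsection{Products of cycles equal to the identity}
Fix integers $\ell_1,\ldots,\ell_m\ge2$ with sum $N$, and cut each word in
$[n]^N$ into consecutive blocks of these lengths. Call the word
\defn{closed} if no letter is repeated within a block, and the cycles
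$c_1,\ldots,c_m$ given by the blocks satisfy $c_1\cdots c_m=\id$.

\begin{lemma}\label{lem:count}
If $N\le n^{2/3}$, there are at most $(3\,n^{1/2}N^{1/4})^N$ closed words.
\end{lemma}
\begin{proof}
Suppose that the last occurrence of a letter $x$ in a closed word lies in
block $i$. Let $y:=c_i(x)$ be the letter that follows it cyclically in that
block. The later cycles fix $x$, and the whole product fixes $x$, so
\begin{equation}\label{eq:forced}
 x=(c_1\cdots c_{i-1})(y).
\end{equation}
Since $y\ne x$, the permutation $c_1\cdots c_{i-1}$ does not fix $x$. Hence
$x$ also occurs in an earlier block.

Every letter of the word thus occurs at least twice, and we can mark each
position as the \defn{first}, the \defn{last}, or a \defn{middle} occurrence
of its letter. There are at most $3^N$ markings. Fix one that occurs. It has
some number $v\le N/2$ of first positions, $v$ last positions, and $N-2v$
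middle positions. If a block consists entirely of last positions, call its
leftmost position an \defn{anchor}. Blocks have length at least two, so
there are at most $v/2$ anchors.

For a closed word with this marking, record
\begin{enumerate}
\item the letter at each first position;
\item for each middle position and each anchor, the position at which its
letter first occurs.
\end{enumerate}
We claim that this record determines the word. It gives the letters at all
first positions, middle positions and anchors, and hence at least one letter
in every block. Suppose that blocks $1,\ldots,i-1$ have been recovered.
Start from a known letter of block $i$ and go backwards around the block.
Each unknown letter that we meet is a last occurrence whose successor is
already known, so \eqref{eq:forced} determines it. This recovers block $i$
and proves the claim.

The number of closed words with the given marking is therefore at most
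\[
 n^vN^{N-2v+v/2}=N^N\bigl(n/N^{3/2}\bigr)^v
   \le N^N\bigl(n/N^{3/2}\bigr)^{N/2}=n^{N/2}N^{N/4},
\]
where we used $n\ge N^{3/2}$ and $v\le N/2$. Now sum over the markings.
\end{proof}

\begin{example}
The word $(1\,2)(2\,3)(1\,3)(2\,3)$ is closed. Its marking, by initial
letters, is $(\mathrm{FF})(\mathrm{MF})(\mathrm{LM})(\mathrm{LL})$, and the
seventh position is its only anchor. The record reveals
$(1\,2)(2\,3)(x\,3)(2\,x')$. Then \eqref{eq:forced} gives $x=c_1c_2(3)=1$
and $x'=c_1c_2c_3(2)=3$.
\end{example}

\subsection{A character bound}

\begin{cor}\label{cor:moment}
Let $\pi\ne\id$ and $k\ge1$. If $N:=k\,s(\pi)\le n^{2/3}$, then
\[
 \sum_{\lambda\vdash n}\Pl(\lambda)\,r_\lambda(\pi)^k
   \le\left(\frac{3eN^{1/4}}{\sqrt n}\right)^{N}.
\]
\end{cor}
\begin{proof}
Put $s:=s(\pi)$. Generate $\pi_1,\ldots,\pi_k$ in \eqref{eq:frobenius} from
$k$ independent uniform words, as in Section~\ref{subsec:words}. Their
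concatenation is uniform on a set of $(n)_s^k\ge(n/e)^N$ words, all cut into
blocks in the same way. It is closed exactly when $\pi_1\cdots\pi_k=\id$.
Apply Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:character}
If $\Pl(\lambda)\ge e^{-2D}$ and $2\le s(\pi)\le D\le\frac12n^{2/3}$, then
\[
 |r_\lambda(\pi)|\le\left(\frac{72\,D^{1/4}}{\sqrt n}\right)^{s(\pi)}.
\]
\end{lemma}
\begin{proof}
Put $s:=s(\pi)$ and $k:=2\lfloor D/s\rfloor$. Then $N:=ks$ satisfies
$D\le N\le2D$, so $\Pl(\lambda)\ge e^{-2N}$ and Corollary~\ref{cor:moment}
applies. Since $k$ is even, all terms of its sum are nonnegative. Keeping
only the term indexed by $\lambda$ gives
\[
 |r_\lambda(\pi)|^k\le\left(\frac{3e^3(2D)^{1/4}}{\sqrt n}\right)^{ks}.
\]
Take $k$th roots and use $3e^3\,2^{1/4}<72$.
\end{proof}

\subsection{Proofs of the Kronecker results}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
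Take $a:=10^{-8}$. The hypothesis $4\le D\le an^{2/3}$ then implies
\[
 t:=\frac{72^3D^{3/4}}{\sqrt n}\le\frac12
 \qquad\text{and}\qquad n\ge e^{14}.
\]
At most $\binom ns s!\le n^s$ permutations move exactly $s$ points. By
Lemma~\ref{lem:character},
\begin{equation}\label{eq:small}
 \sum_{s(\pi)=s}|r_\lambda(\pi)|^3
   \le n^s\left(\frac{72\,D^{1/4}}{\sqrt n}\right)^{3s}=t^s
 \qquad(2\le s\le D).
\end{equation}
For the permutations with $s(\pi)>D$, bound one factor $|r_\lambda(\pi)|$ by
\eqref{eq:second-moment} and sum the remaining square by
\eqref{eq:orthogonality}. This gives
\begin{equation}\label{eq:large}
 \sum_{s(\pi)>D}|r_\lambda(\pi)|^3
   \le e^{D}(e^2/n)^{D/4}\,e^{2D}
   =\left(\frac{e^{14}}n\right)^{D/4}\le\frac{e^{14}}n.
\end{equation}
Every $\pi\ne\id$ moves at least two points. Hence, with
$b:=2\cdot72^6+e^{14}$,
\[
 \sum_{\pi\ne\id}|r_\lambda(\pi)|^3\le2t^2+\frac{e^{14}}n
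   \le b\,\frac{D^{3/2}}n.
\]
The same bound holds for $\mu$ and $\nu$. The first identity of
\eqref{eq:orthogonality} and the inequality
$|xyz|\le(|x|^3+|y|^3+|z|^3)/3$ now give \eqref{eq:quantitative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For large $n$, Theorem~\ref{thm:quantitative} applies with $D:=A\sqrt n$. It
bounds the maximum in \eqref{eq:uniform} by $bA^{3/2}n^{-1/4}$, which tends
to zero. As soon as this bound is less than $1$, all the coefficients are
positive.
\end{proof}

\section{Sharpness of the error term}\label{sec:sharp}

A second moment argument produces a partition of large dimension whose
character at a transposition is large. The transpositions then dominate the
error. We use the classical fact that $n$ has fewer than
$e^{\pi\sqrt{2n/3}}\le e^{3\sqrt n}$ partitions \cite[Theorem~14.5]{Apo76}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
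We take $a'\le a$ sufficiently small. The hypothesis
$3\sqrt n\le D\le a'n^{2/3}$ then makes $n$ and $D$ as large, and
$t=72^3D^{3/4}/\sqrt n$ as small, as we wish. Let $\tau$ be a transposition,
let $\lambda$ have law $\Pl$, and put
\[
 j:=\lfloor D/27\rfloor,\qquad Y:=r_\lambda(\tau)^{2j},\qquad
 y:=\left(\frac j{e^3n^2}\right)^{j}.
\]
A sequence of $j$ disjoint transpositions, followed by the same
transpositions in any order, has product $\id$. Thus \eqref{eq:frobenius}
and \eqref{eq:falling} give
\[
 \EE Y\ge\frac{(n)_{2j}\,2^{-j}\,j!}{\binom n2^{2j}}\ge2^jy\ge2y.
\]
Corollary~\ref{cor:moment}, with $N=8j$, gives
$\EE Y^2\le(648e^7)^{2j}y^2\le e^{Dy_0}y^2$ with $y_0:=27j/D\le1$. By the
Cauchy--Schwarz inequality,
\[
 y^2\le\bigl(\EE[Y\mathbf 1_{Y\ge y}]\bigr)^2\le e^{D}y^2\,\PP(Y\ge y).
\]
So the event $Y\ge y$ has probability at least $e^{-D}$. It contains at most
$e^{3\sqrt n}\le e^D$ partitions, and therefore one with
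$\Pl(\lambda)\ge e^{-2D}$.

For this $\lambda$, the transpositions contribute to the sum for
$R_n(\lambda,\lambda,\lambda)-1$ in \eqref{eq:orthogonality} a term of
absolute value
\[
 \binom n2|r_\lambda(\tau)|^3
   \ge\binom n2\left(\frac j{e^3n^2}\right)^{3/2}\ge2b'\,\frac{D^{3/2}}n,
\]
where $b'>0$ is an absolute constant, independent of $a'$. By
\eqref{eq:small} and \eqref{eq:large}, the other terms have total absolute
value at most
\[
 2t^3+\frac{e^{14}}n
   =\left(2\cdot72^6\,t+\frac{e^{14}}{D^{3/2}}\right)\frac{D^{3/2}}n.
\]
This is at most $b'D^{3/2}/n$ when $a'$ is small enough.
\end{proof}

\end{document}
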